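\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{DML}{Dynamical Mordell--Lang Conjecture (DML Conjecture)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*)}

\title{\textbf{On the DML(1) property for regular endomorphisms of affine spaces: a proof by auxiliary polynomials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Yang and Zheng proved the dynamical Mordell--Lang conjecture for curves under a regular endomorphism of $\mathbb{A}^N_{\mathbb{C}}$ of algebraic degree $d$, provided that the multiplicities of the induced map at infinity have geometric mean less than $d$ along every cycle. We give a short proof of this theorem. Apart from the theorems of Siegel and Northcott, it rests on one dimension count, which produces polynomials vanishing on a whole backward chain of curves.
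\end{abstract}

\section{Introduction}

We work over $\mathbb{C}$, and points are closed points. We put $\mathbb{N}=\{0,1,2,\dots\}$ and write $\mathcal{O}_f(x)=\{f^n(x)\mid n\in\mathbb{N}\}$ for the orbit of $x$ under a self-map $f$. Arithmetic progressions are the sets $a+b\mathbb{N}$ with $a,b\in\mathbb{N}$, so singletons are among them.

Ghioca and Tucker \cite{GT09} made the following prediction about the times at which an orbit visits a subvariety.

\begin{DML}
For an endomorphism $f$ of a quasi-projective variety $X$, a point $x\in X$ and a Zariski closed subset $V\subseteq X$, the return set $\{n\in\mathbb{N}\mid f^n(x)\in V\}$ is a union of finitely many arithmetic progressions.
\end{DML}

The known cases include
\begin{enumerate}
\item \'etale endomorphisms, by Bell, Ghioca and Tucker \cite{BGT10};
\item endomorphisms of $\mathbb{A}^2$, by Xie \cite{Xie17}, \cite[Theorem 4]{Xie26}.
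\end{enumerate}
Many others are surveyed in \cite{BGT16,Xie26}. Our subject is the case where $V$ is a curve, for which we use the terminology of \cite{Xie26}.

\begin{definition}
An endomorphism $f$ of $X$ has the \emph{DML(1) property} if the conclusion above holds for all $x\in X$ and all closed curves $V\subseteq X$.
\end{definition}

\begin{definition}
A polynomial map $f\colon\mathbb{A}^N\to\mathbb{A}^N$ of degree $d\geq1$ is a \emph{regular endomorphism of algebraic degree $d$} if its homogeneous part of degree $d$ vanishes only at the origin.
\end{definition}

\begin{notation}
We embed $\mathbb{A}^N$ in $\mathbb{P}^N$ by $x_i=X_i/X_0$ and set $H_\infty=\{X_0=0\}$. A regular endomorphism extends to a finite endomorphism $[X_0^d:F_1:\dots:F_N]$ of $\mathbb{P}^N$, still called $f$. It satisfies $f^{-1}(H_\infty)=H_\infty$, and $f_\infty$ stands for its restriction to $H_\infty$. The projective closure of a curve $C\subseteq\mathbb{A}^N$ is written $\overline{C}$.
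\end{notation}

The dynamics of these maps was studied by Bedford and Jonsson \cite{BJ00}. Building on \cite{Xie17}, Yang and Zheng investigated their DML(1) property in three papers. They treated maps with a large degree gap in \cite{YZa} and curves with normalization $\mathbb{G}_m$ in \cite{YZb}. Using both, they obtained in \cite{YZc} the theorem that we prove anew here.

The \emph{multiplicity} of a finite morphism of varieties $g\colon X\to Y$ at $x\in X$ is
$$
e_g(x)=\dim_{\mathbb{C}}\mathcal{O}_{X,x}/(g^*\mathfrak{m}_{g(x)})\mathcal{O}_{X,x}.
$$

\begin{theorem}[{\cite[Theorem 1.4]{YZc}}]\label{mainthm}
A regular endomorphism $f$ of $\mathbb{A}^N$ of algebraic degree $d$ has the DML(1) property provided that
$$
\Bigl(\prod_{i=0}^{r-1}e_{f_\infty}\bigl(f_\infty^i(q)\bigr)\Bigr)^{1/r}<d
$$
whenever $q\in H_\infty$ is periodic of period $r$.
\end{theorem}

The theorems of Siegel and Northcott reduce this to a geometric statement.

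\begin{proposition}\label{mainprop}
Consider a regular endomorphism $f$ of $\mathbb{A}^N$ of algebraic degree $d$, and a finite set $Z\subseteq H_\infty$ of fixed points with $e_{f_\infty}(q)<d$ for all $q\in Z$. Let $C_0,C_1,\ldots\subseteq\mathbb{A}^N$ be irreducible closed curves such that
$$
f(C_{n+1})=C_n\quad\text{and}\quad\overline{C_n}\cap H_\infty\subseteq Z\qquad\text{for all }n\geq0.
$$
Then the set $\{C_n\mid n\geq0\}$ is finite, and $C_0$ is $f$-periodic.
\end{proposition}

The idea is to look at the scheme-theoretic fiber of $f^k$ through each $q\in Z$. Vanishing on it near $q$ imposes at most $(de)^k$ linear conditions, where $e<d$ bounds the multiplicities. For a fixed small $c>0$, these conditions force a polynomial of degree less than $cd^k$ to tend to zero at infinity on every $C_n$ with $n\geq k$, and so to vanish on all these curves. Already in two variables there are about $c^2d^{2k}/2$ monomials of such degree, which is more than enough when $k$ is large.

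\begin{remark}
\begin{enumerate}
\item
Proposition \ref{mainprop} extends \cite[Proposition 1.6]{YZc}, where $Z$ is one point and each $C_n$ has normalization $\mathbb{A}^1$. As any genus and any number of branches are allowed, the $\mathbb{G}_m$-case of \cite{YZb} is no longer needed. We also do without the limit semivaluations of \cite{YZc}. No result of \cite{YZa,YZb,YZc} is assumed.

\item
Several ideas are borrowed. The arithmetic reduction comes from \cite[Section 8]{Xie17}, in the form of \cite[Theorem 1.3(i)]{YZa}. Lemmas \ref{length} and \ref{exponent} are variants of \cite[Lemmas 2.2 and 2.7(ii)]{YZc}, and the comparison of $(de)^k$ with a count of monomials in two variables also drives the proof there. Auxiliary polynomials that are small at infinity go back to Runge \cite{Run87}. Xie used such polynomials, obtained from the valuative tree, to trap backward chains of plane curves \cite[Introduction, case 2a)]{Xie17}.
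\end{enumerate}
\end{remark}

Section \ref{Sec2} contains three short lemmas and the two arithmetic theorems that we quote. The main results are proved in Section \ref{Sec3}. The Appendix compares the argument with that of \cite{YZc}.

\medskip
\noindent\textbf{Statement on A.I. use.} The argument and the text of this article were produced by an A.I. system.

\section{Preparations}\label{Sec2}

Subsections \ref{sec2.1} and \ref{sec2.2} serve the proof of Proposition \ref{mainprop}. Subsection \ref{sec2.3} is needed only to deduce Theorem \ref{mainthm}.

\subsection{Some length estimates in local algebra}\label{sec2.1}

We begin with the easy half of the chain rule for multiplicities.

\begin{lemma}\label{chain}
Finite endomorphisms $g,g'$ of a variety $X$ satisfy $e_{g'\circ g}(x)\leq e_g(x)\,e_{g'}(g(x))$ at every $x\in X$.
\end{lemma}

\begin{proof}
View $A=\mathcal{O}_{X,x}$ as an algebra over $B=\mathcal{O}_{X,g(x)}$ through $g^*$. Let $I\subseteq B$ be the ideal generated by the pull-back under $g'$ of the maximal ideal at $g'(g(x))$. The module $B/I$ has a composition series with $e_{g'}(g(x))$ factors, each isomorphic to $B/\mathfrak{m}_B$. Since $A\otimes_B-$ is right exact, we get $\dim A/IA\leq e_{g'}(g(x))\cdot\dim A/\mathfrak{m}_BA$, which is the claim.
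\end{proof}

Until the end of subsection \ref{sec2.2}, the data $f$, $Z$, $(C_n)$ are as in Proposition \ref{mainprop}.

\begin{notation}\label{local}
The set $Z$ is nonempty because $\overline{C_0}$ meets $H_\infty$. Put $e=\max_{q\in Z}e_{f_\infty}(q)$, so that $1\leq e<d$. For $q\in Z$ and $k\geq1$, let $R_q=\mathcal{O}_{\mathbb{P}^N,q}$, let $\mathfrak{m}_q$ be its maximal ideal, and put
$$
J_{q,k}=\bigl((f^k)^*\mathfrak{m}_q\bigr)R_q.
$$
Choose a linear form $\ell(X_1,\dots,X_N)$ with no zero in $Z$. Then $u=X_0/\ell$ is a local equation of $H_\infty$ at each $q\in Z$. For every polynomial $P\in\mathbb{C}[x_1,\dots,x_N]$ of degree at most $D$, we have $u^DP\in R_q$.
\end{notation}

We have $u\circ f=u^d\cdot\ell^d/\ell(F_1,\dots,F_N)$, and the last fraction is a unit of $R_q$ because $f(q)=q$. By iteration,
\begin{equation}\label{equ}
u\circ f^k\in u^{d^k}R_q^{\times}.
\end{equation}

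\begin{lemma}\label{length}
For $q\in Z$ and $k\geq1$, we have
\begin{enumerate}
\item $\mathfrak{m}_q^e\subseteq uR_q+J_{q,1}$;
\item $\dim_{\mathbb{C}}R_q/J_{q,k}\leq(de)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=R_q/J_{q,k}$. As $R_q/uR_q=\mathcal{O}_{H_\infty,q}$, Lemma \ref{chain} gives
$$
\dim_{\mathbb{C}}S/uS=e_{f_\infty^k}(q)\leq e^k.
$$
In a local ring of length at most $e$, the $e$-th power of the maximal ideal is zero. So the case $k=1$ yields (i). By \eqref{equ} we have $u^{d^k}S=0$. Each of the $d^k$ modules $u^aS/u^{a+1}S$ with $0\leq a<d^k$ is a quotient of $S/uS$, and (ii) follows.
\end{proof}

\subsection{Distance estimates on the curves}\label{sec2.2}

Let $\delta(y)$ be the Fubini--Study distance from $y\in\mathbb{P}^N$ to $Z$. For nonnegative functions $\alpha,\beta$, we write ``$\alpha\ll\beta$ on $T$'' if $\alpha$ is at most a constant multiple of $\beta$ on the intersection of $T$ with some Euclidean neighborhood of $Z$. The constant and the neighborhood may depend on $\alpha$, $\beta$ and $T$. Since $f$ is continuous and fixes $Z$, an estimate $\alpha\ll\beta$ on $C_n$ implies $\alpha\circ f^k\ll\beta\circ f^k$ on $C_{n+k}$.

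Let $w_1,\dots,w_N$ be affine coordinates centered at $q\in Z$. They generate $\mathfrak{m}_q$, and $\delta$ is comparable to $\max_i|w_i|$ near $q$. Every element of $J_{q,k}$ is an $R_q$-linear combination of the functions $w_i\circ f^k$. Hence
\begin{equation}\label{eqJ}
|\psi|\ll\delta\circ f^k\quad\text{near }q,\qquad\text{for each }\psi\in J_{q,k}.
\end{equation}

\begin{lemma}\label{exponent}
There is an exponent $c>0$, independent of $n$, such that $\delta\ll|u|^c$ on $C_n$ for every $n\geq0$.
\end{lemma}

\begin{proof}
For $q\in\overline{C_0}\cap Z$, the ring $\mathcal{O}_{\overline{C_0},q}/(u)$ is Artinian. So for a large integer $M$, each $w_i^M$ is a multiple of $u$ in $\mathcal{O}_{\overline{C_0},q}$. Take one $M\geq e$ that works for all these $q$, and put $c=1/M$. Then $\delta\ll|u|^c$ on $C_0$.

Suppose the estimate holds on $C_n$. Applying Lemma \ref{length}(i) to the functions $w_i^e$ and using \eqref{eqJ}, we get $\delta^e\ll|u|+\delta\circ f$ near each point of $Z$. Therefore, on $C_{n+1}$,
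$$
\delta^e\ll|u|+|u\circ f|^c\ll|u|+|u|^{cd}\ll|u|^{ce}.
$$
Here we used the induction hypothesis, then \eqref{equ}, and finally $ce\leq\min\{1,cd\}$. Taking $e$-th roots completes the induction.
\end{proof}

\subsection{Two finiteness theorems over finitely generated fields}\label{sec2.3}

Let $A\subseteq\mathbb{C}$ be a finitely generated subring, let $K$ be its field of fractions, and let $\overline{K}$ be the algebraic closure of $K$ in $\mathbb{C}$.

\begin{theorem}[{Siegel, Lang \cite{Lan60}; see \cite[Corollary 4.11]{Voj21}}]\label{siegel}
If an irreducible closed curve $C\subseteq\mathbb{A}^N$ defined over $K$ has infinitely many points with coordinates in $A$, then $\overline{C}\cap H_\infty$ consists of at most two points.
\end{theorem}

\begin{theorem}[{Northcott, Moriwaki \cite[Section 3.3 and Theorem 4.3]{Mor00}}]\label{northcott}
There is a height function $h\colon\mathbb{P}^N(\overline{K})\to\mathbb{R}$ with the following properties.
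\begin{enumerate}
\item For every endomorphism $g$ of $\mathbb{P}^N_K$ with $g^*\mathcal{O}(1)\cong\mathcal{O}(d)$, the function $h\circ g-dh$ is bounded.
\item Every set of points of bounded height and bounded degree over $K$ is finite.
\end{enumerate}
\end{theorem}

\section{Proof of the main results}\label{Sec3}

The auxiliary polynomials are constructed in subsection \ref{sec3.1}, and the arithmetic reduction is carried out in subsection \ref{sec3.2}.

\subsection{Proof of Proposition \ref{mainprop}}\label{sec3.1}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Keep Notation \ref{local} and take $c$ from Lemma \ref{exponent}. Because $e<d$, we can fix $k\geq1$ with
$$
\tfrac12c^2d^{2k}>|Z|\,(de)^k.
$$
Let $D\geq0$ be the integer with $D<cd^k\leq D+1$.

Let $1\leq i<j\leq N$. The polynomials in $x_i,x_j$ of degree at most $D$ form a vector space of dimension $\frac12(D+1)(D+2)>\frac12c^2d^{2k}$. By Lemma \ref{length}(ii), this exceeds the dimension of $\bigoplus_{q\in Z}R_q/J_{q,k}$. Hence there is a nonzero $P_{ij}\in\mathbb{C}[x_i,x_j]$ of degree at most $D$ such that
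$$
u^DP_{ij}\in J_{q,k}\qquad\text{for all }q\in Z.
$$

Let $n\geq k$. We apply in turn \eqref{eqJ}, Lemma \ref{exponent} for the curve $C_{n-k}=f^k(C_n)$, and \eqref{equ}. This gives
$$
|P_{ij}|\ll|u|^{-D}\,(\delta\circ f^k)\ll|u|^{-D}\,|u\circ f^k|^c\ll|u|^{cd^k-D}\qquad\text{on }C_n.
$$
The last exponent is positive, and all points at infinity of $C_n$ lie in $Z$. So $P_{ij}$ tends to $0$ at infinity along $C_n$. On the normalization of $\overline{C_n}$, it is thus a rational function with a zero and without poles. Therefore $P_{ij}$ vanishes identically on $C_n$.

We have shown that all the curves $C_n$ with $n\geq k$ lie in the algebraic set
$$
W=\{y\in\mathbb{A}^N\mid P_{ij}(y)=0\text{ for all }i<j\}.
$$
On each irreducible component of $W$, any two coordinates are algebraically dependent. Hence $\dim W\leq1$, and $W$ contains only finitely many irreducible curves. This proves that $\{C_n\mid n\geq0\}$ is finite. In particular $C_a=C_b$ for some $a<b$, and applying $f^b$ gives $f^{b-a}(C_0)=C_0$.
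\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}\label{sec3.2}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The hypothesis forces $d\geq2$, since a linear $f_\infty$ has a fixed point of multiplicity $1$.

Let $x\in\mathbb{A}^N$ and let $C\subseteq\mathbb{A}^N$ be a closed curve, which we may take to be irreducible. The conclusion is clear if $x$ is preperiodic or if the return set is finite. So assume that $\mathcal{O}_f(x)\cap C$ is infinite. It suffices to find $p\geq1$ with $f^p(C)=C$. Indeed, the return set is then stable under $n\mapsto n+p$, and so is a union of at most $p$ arithmetic progressions.

Put $C_0=C$. If $C_n$ contains infinitely many points of $\mathcal{O}_f(x)$, then so does $f^{-1}(C_n)$, and hence so does some irreducible component $C_{n+1}$ of $f^{-1}(C_n)$. As $f$ is finite, $C_{n+1}$ is a curve and $f(C_{n+1})=C_n$. Set
$$
Z_n=\overline{C_n}\cap H_\infty,\qquad Z=\bigcup_{n\geq0}Z_n.
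$$
From $f(\overline{C_{n+1}})=\overline{C_n}$ and $f^{-1}(H_\infty)=H_\infty$ we get $f(Z_{n+1})=Z_n$.

We claim that $Z$ is finite. Let $A$ be the ring generated by the coefficients of $f$ and the coordinates of $x$, and let $K$ be its field of fractions. Each $C_n$ has a Zariski dense set of points with coordinates in $A$, so $C_n$ and $Z_n$ are defined over $K$. Theorem \ref{siegel} gives $|Z_n|\leq2$. Thus every point of $Z$ has degree at most $2$ over $K$. By Theorem \ref{northcott}(i), there is $B>0$ such that $dh\leq h\circ f+B$ everywhere and $h\leq B$ on $Z_0$. If $h\leq B$ on $Z_n$, then $h\leq2B/d\leq B$ on $Z_{n+1}$. So $h\leq B$ on $Z$, and the claim follows from Theorem \ref{northcott}(ii).

Since $Z$ is finite and $Z\subseteq f(Z)$, the map $f$ permutes $Z$. Choose $m\geq1$ such that $f^m$ fixes every $q\in Z$. The period of $q$ divides $m$, so Lemma \ref{chain} and the hypothesis give
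$$
e_{f_\infty^m}(q)\leq\prod_{i=0}^{m-1}e_{f_\infty}\bigl(f_\infty^i(q)\bigr)<d^m.
$$
Proposition \ref{mainprop} now applies to the regular endomorphism $f^m$ of algebraic degree $d^m$, the set $Z$ and the curves $(C_{mn})_{n\geq0}$. It shows that $C$ is periodic.
\end{proof}

\section{Appendix: connections with the arguments in \cite{YZc}}

This comparison is not used in the proofs above.

\subsection{Limits of semivaluations}

In \cite{YZc}, each curve $C_n$ has a single branch at infinity, centered at a fixed point $q$. The order of vanishing along it defines a semivaluation $v_n$ with $v_n(u)=1$, and Lemma \ref{exponent} reads $v_n(\mathfrak{m}_q)\geq c$. To make one count bear on infinitely many curves, Yang and Zheng pass to limits of the shifted sequences $(v_{n+i})_n$ along a common subnet. They bound the colengths of the valuation ideals of these limits from above, using the finiteness of $f^*$ on the completed local ring, and from below, using the prime ideals on which the limits are infinite.

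The observation that shortens the proof is that
$$
J_{q,k}\subseteq\{\psi\in R_q\mid v_n(\psi)\geq cd^k\}\qquad\text{for all }n\geq k.
$$
The ideal on the left depends on $f$, $q$ and $k$ but not on the curves. It therefore controls all of them at once, and no limit has to be taken.

\subsection{Curves with two branches at infinity}

Siegel's theorem also allows curves with normalization $\mathbb{G}_m$. For these, \cite{YZc} relies on the main theorem of \cite{YZb}, which is proved by bounding the heights and supports of Laurent parametrizations and studying a semigroup of partial linear isometries. That theorem needs no hypothesis on multiplicities, and we do not recover it in this generality. Under the hypothesis of Theorem \ref{mainthm}, however, the conditions $u^DP\in J_{q,k}$ do not refer to branches. Additional points at infinity only contribute the constant factor $|Z|$ to the count, so all curves are treated together.

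\end{document}
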